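# A short proof of the Laking–Vitória theorem on definability and approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the closure criteria of Laking and Vitória for a subcategory of a compactly generated algebraic triangulated category to be precovering, preenveloping, definable, or a torsion class. The proof assumes no approximation theorem for classes of modules and uses no model structures, cotorsion pairs or derivators. It produces covers rather than just precovers. The statements on preenvelopes and definability are proved without the algebraicity hypothesis.

## 1. Introduction

**Theorem** (Laking–Vitória [LV]). *Let $\mathcal T$ be a compactly generated algebraic triangulated category and $\mathcal X$ a subcategory.*

1. *If $\mathcal X$ is closed under coproducts and pure quotients, then it is precovering. If $\mathcal X$ is closed under products and pure subobjects, then it is preenveloping.*
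2. *$\mathcal X$ is definable if and only if it is closed under products, pure subobjects and pure quotients. In particular, definable subcategories are precovering and preenveloping.*
3. *If $\mathcal X$ is closed under coproducts, extensions and pure quotients, then it is a torsion class.*

### Previous work

The module versions of (1) are due to Holm–Jørgensen [HJ] and Rada–Saorín [RS]. Definable subcategories of triangulated categories were introduced by Krause [Kr2]. They are preenveloping in every compactly generated triangulated category by [AMV, Proposition 4.5].

The only earlier proof of the full theorem that I know is the one in [LV]. It has the following ingredients.

- Part (1) is transferred from Krause's approximation theorems for locally presentable categories [Kr3]. The precovering theorem there rests on a cardinality theorem of Bican and El Bashir ([BEE, Theorem 5], see also [ElB]). A detailed account of its set-theoretic proof is in [Sch].
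- Part (2) is deduced from Laking's characterisation of definability in stable derivators [La, Theorem 3.11], which uses coherent reduced products. Recent work still quotes (2) with an enhancement hypothesis [CG].
- Part (3) also uses Enochs's theorem on covers [En], the lemmas of Wakamatsu and Salce, the projective model structure, and the correspondence between cotorsion pairs and torsion pairs [SS].

### What is new

The main new step is Proposition 4. Among the maps $X\to M$ with $X\in\mathcal X$, we take one that has enough test elements and in which no further test element can be killed. A short computation shows that every morphism out of it splits. This gives a cover and the torsion triangle at once. It replaces the Bican–El Bashir theorem, Enochs's theorem and the passage through cotorsion pairs. No bound on the size of $X$ is needed.

For (2), we show that the relevant pure-injective objects are pure quotients of objects of $\mathcal X$. This replaces reduced products and derivators.

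We also obtain two strengthenings, which I have not seen in the literature:

- In (1), "precovering" can be replaced by "covering".
- The second half of (1) and all of (2) hold in **every** compactly generated triangulated category.

Sections 3–5 prove the theorem. Section 6 is needed only to complete the second strengthening.

### Borrowed ideas

Lemma 1 is a small object argument, and it is used as in [RS]. Lemma 3 follows the usual construction of existentially closed models, and a similar step occurs in [En]. The idea of finding a pure subobject in a kernel by subtracting two maps comes from [BEE]. The deduction of (3) from Proposition 4 is Wakamatsu's argument. The facts on pure-injective objects reproved in Section 5, namely (5.1) and Step 1, are due to Krause [Kr1, Kr2].

## 2. Conventions and standard facts

Throughout, $\mathcal T$ is a compactly generated triangulated category with suspension $\Sigma$. It is assumed algebraic only in Section 4. Subcategories are full and closed under isomorphisms. A map $u$ *kills* a map $s$ if $us=0$.

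Let $\mathcal T^c$ be a small skeleton of the compact objects. Let $\operatorname{Mod}\mathcal T^c$ be the category of additive functors $(\mathcal T^c)^{\mathrm{op}}\to\mathrm{Ab}$. It is a Grothendieck category, so it has injective envelopes. Put $\mathbf yX=\operatorname{Hom}(-,X)|_{\mathcal T^c}$.

A map $u$ is a *pure monomorphism* (*pure epimorphism*) if $\mathbf yu$ is a monomorphism (epimorphism). In a triangle $A\to B\to D\to\Sigma A$, the first map is a pure monomorphism if and only if the second is a pure epimorphism.

An *$\mathcal X$-precover* of $M$ is a map $f\colon X\to M$ with $X\in\mathcal X$ through which every map from an object of $\mathcal X$ to $M$ factors. It is a *cover* if every endomorphism $u$ of $X$ with $fu=f$ is invertible. *Preenvelopes* are dual to precovers.

We call $\mathcal X$ a *torsion class* if it is closed under summands and every $M$ lies in a triangle $X\to M\to V\to\Sigma X$ with $X\in\mathcal X$ and $\operatorname{Hom}(\mathcal X,V)=0$. We call $\mathcal X$ *definable* if it is the class of objects on which a set of functors $\operatorname{Coker}\operatorname{Hom}(f,-)$ vanish, where each $f$ is a morphism of $\mathcal T^c$.

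Beyond elementary homological algebra, we use only the following facts.

**(A) Brown representability** [Ne, Theorem 3.1]. A cohomological functor $\mathcal T^{\mathrm{op}}\to\mathrm{Ab}$ that sends coproducts to products is representable. In particular, $\mathcal T$ has products.

**(B) Telescopes** [Ne, Lemma 2.8]. Let $B$ be the homotopy colimit of a sequence $B_0\to B_1\to\cdots$, that is, the cone of $1-\mathrm{shift}$ on $\coprod B_n$. Then $\mathbf yB=\varinjlim\mathbf yB_n$. By construction, every compatible family of maps $B_n\to X$ extends to $B$.

**(C) Dg modules** [Ke, §§3.1, 3.2, 4.3, 5.3]. If $\mathcal T$ is algebraic, it is equivalent to the derived category $\mathcal D(\mathcal A)$ of a small dg category. Its compact objects form the thick subcategory generated by the representable modules. Every dg module is quasi-isomorphic to a K-projective one and to a K-injective one. Maps in $\mathcal D(\mathcal A)$ from a K-projective module, or to a K-injective module, are homotopy classes of homomorphisms of dg modules.

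## 3. Small pure subobjects and preenvelopes

**Lemma 1.** *For each object $A$ there is a set $\Phi(A)$ of maps with source $A$ such that every map $A\to X$ factors as a member of $\Phi(A)$ followed by a pure monomorphism.*

*Proof.* Let $b_0\colon B_0=A\to X$ be any map. Given $b_n\colon B_n\to X$, let $R_n$ be the set of maps $C\to B_n$, with $C\in\mathcal T^c$, that are killed by $b_n$. Form a triangle
$$\coprod_{(C\to B_n)\in R_n}C\longrightarrow B_n\longrightarrow B_{n+1}\longrightarrow{}$$
and extend $b_n$ to $b_{n+1}\colon B_{n+1}\to X$. By (B), the $b_n$ extend to a map $b\colon B\to X$ on the homotopy colimit.

A map $C\to B$ with $C$ compact lifts to some $B_n$. If it is killed by $b$, then the lift lies in $R_n$ and so becomes zero in $B_{n+1}$. Hence $b$ is a pure monomorphism.

The step $B_n\to B_{n+1}$ depends on $X$ and $b_n$ only through $R_n$, which is a subset of the set of all maps from $\mathcal T^c$ to $B_n$. So, as $X$ and $b_0$ vary, there is up to isomorphism only a set of possibilities at each step. Therefore only a set of sequences, and of maps $A\to B$, can arise. ∎

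**Proof of the preenveloping statement in (1).** Let $\mathcal X$ be closed under products and pure subobjects. Let $(A\to B_i)_i$ be the members of $\Phi(A)$ whose target lies in $\mathcal X$. By Lemma 1, every map from $A$ to an object of $\mathcal X$ factors through one of them. Thus $A\to\prod_iB_i$ is an $\mathcal X$-preenvelope. ∎

**Corollary 2.** *There is a set $\mathcal S$ of objects, closed under $\Sigma^{\pm1}$, such that every $Z\ne0$ admits a nonzero pure monomorphism $S\to Z$ with $S\in\mathcal S$.*

*Proof.* Take all shifts of the targets of the maps in $\Phi(C)$, for all $C\in\mathcal T^c$. If $Z\neq0$, apply Lemma 1 to a nonzero map $C\to Z$. ∎

## 4. Covers and torsion classes

In this section $\mathcal T=\mathcal D(\mathcal A)$, and $\mathcal X$ is closed under coproducts and pure quotients. Fix an object $M$ and a set $\mathcal S$ as in Corollary 2.

Let $\mathcal X/M$ be the category of pairs $(X,f)$, where $X\in\mathcal X$ and $f\colon X\to M$ is a map in $\mathcal T$. A morphism $(X,f)\to(Y,g)$ is a map $u\colon X\to Y$ in $\mathcal T$ with $gu=f$.

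**Definition.** An object $(X,f)$ of $\mathcal X/M$ is *closed* if no morphism $(X,f)\to(Y,g)$ kills a nonzero map $S\to X$ with $S\in\mathcal S$.

The next lemma is the only place where dg modules are used.

**Lemma 3.** *Every object of $\mathcal X/M$ has a morphism to a closed object.*

*Proof.* Call a diagram *strict* if it is a commutative diagram of homomorphisms of dg modules. A *chain* is a strict diagram indexed by a limit ordinal. Its colimit is taken in dg modules. We may assume that $M$ is K-injective and that the members of $\mathcal S$ are K-projective. We make three observations.

*(a) The colimit of a chain $(X_\alpha)$ of objects of $\mathcal X$ lies in $\mathcal X$.* Consider the objects $C$ for which
$$\varinjlim\operatorname{Hom}(\Sigma^nC,X_\alpha)\longrightarrow\operatorname{Hom}(\Sigma^nC,\varinjlim X_\alpha)$$
is bijective for all $n$. They form a thick subcategory, by the five lemma. They include the representable modules, since cohomology commutes with directed colimits. So they include all compact objects. Hence $\coprod X_\alpha\to\varinjlim X_\alpha$ is a pure epimorphism.

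*(b) There is an infinite cardinal $\mu$ such that every map from an object $S\in\mathcal S$ to the colimit of a chain of length $\mu$ lifts to a term of the chain.* Present each $S$ as a dg module by generators and relations. Take $\mu$ regular and larger than the sizes of all these presentations. The given map is represented by a homomorphism. The images of the generators lift to some term, and the relations hold in some later term.

*(c) If $f\colon X\to M$ is strict, then every morphism $u\colon(X,f)\to(Y,g)$ can be made strict by replacing $(Y,g)$ with an isomorphic object.* Take $Y$ to be K-injective, and represent $u$ and $g$ by homomorphisms. Then $f-gu$ is null-homotopic. It therefore factors strictly through the contractible module $N=\operatorname{cone}(1_X)$. This gives a strict factorisation $X\to Y\oplus N\to M$ of $f$, as required.

Now take $(X,f)$ in $\mathcal X/M$ and represent $f$ by a homomorphism. List all maps from objects of $\mathcal S$ to $X$ as $(s_\alpha)_{\alpha<\lambda}$. We build a strict diagram $(X_\alpha)_{\alpha\le\lambda}$ over $M$, with terms in $\mathcal X$ and $X_0=X$.

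- If some morphism out of $X_\alpha$ in $\mathcal X/M$ kills the image of $s_\alpha$, make it strict by (c) and take it as $X_\alpha\to X_{\alpha+1}$. Otherwise take the identity.
- At limit ordinals take colimits, using (a).

Put $X^+=X_\lambda$. By construction:

> (†) If $S\in\mathcal S$ and a composite $S\to X\to X^+$ is killed by a morphism out of $X^+$ in $\mathcal X/M$, then that composite is already zero.

Iterate this construction, putting $X^0=X$ and $X^{\beta+1}=(X^\beta)^+$ and taking colimits at limit ordinals. Suppose that $s\colon S\to X^\mu$, with $S\in\mathcal S$, is killed by a morphism of $\mathcal X/M$. By (b), $s$ lifts to some $X^\beta$ with $\beta<\mu$. By (†), the lift becomes zero in $X^{\beta+1}$. Hence $s=0$, and $X^\mu$ is closed. ∎

**Proposition 4.** *There is an object $(X,f)$ of $\mathcal X/M$ such that every morphism out of it has a left inverse in $\mathcal X/M$.*

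*Proof.* For each map $s\colon S\to M$ with $S\in\mathcal S$ that factors through an object of $\mathcal X$, choose such a factorisation $S\to X_s\to M$. By Lemma 3, the object $\coprod_sX_s\to M$ has a morphism to a closed object $(X,f)$. All these maps $s$ then factor through $f$.

By Lemma 3 again, it suffices to show that every morphism $u\colon(X,f)\to(Y,g)$ with $(Y,g)$ closed is invertible. Form a triangle
$$X\xrightarrow{u}Y\xrightarrow{q}Z\xrightarrow{\delta}\Sigma X,$$
and suppose that $Z\neq0$. Choose a nonzero pure monomorphism $z\colon S\to Z$ with $S\in\mathcal S$.

The map $\Sigma^{-1}(\delta z)\colon\Sigma^{-1}S\to X$ is killed by $u$, so it is zero because $(X,f)$ is closed. Hence $z=qt$ for some $t\colon S\to Y$. The map $gt\colon S\to M$ factors through $Y\in\mathcal X$, so $gt=fx$ for some $x\colon S\to X$. Put $k=t-ux\colon S\to Y$. Then
$$qk=z,\qquad gk=0.$$

Complete $k$ to a triangle $S\xrightarrow{k}Y\xrightarrow{p}Y'\to\Sigma S$. The first equation shows that $k$ is a nonzero pure monomorphism. So $Y'$ is a pure quotient of $Y$ and lies in $\mathcal X$. The second equation shows that $g$ factors through $p$. Thus $p$ is a morphism out of $(Y,g)$ in $\mathcal X/M$ that kills $k\neq0$. This contradicts the closedness of $(Y,g)$. Hence $Z=0$, and $u$ is invertible. ∎

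**Proof of the precovering statement in (1), with covers.** Let $(X,f)$ be as in Proposition 4. Given $h\colon X'\to M$ with $X'\in\mathcal X$, the inclusion
$$(X,f)\longrightarrow(X\oplus X',(f\ \ h))$$
has a left inverse $r$ in $\mathcal X/M$. Then $fr=(f\ \ h)$, so $h$ factors through $f$. Thus $f$ is a precover.

Every element of the endomorphism monoid of $(X,f)$ has a left inverse, so this monoid is a group. Thus $f$ is a cover. ∎

**Proof of (3).** Suppose that $\mathcal X$ is also closed under extensions. It is closed under summands, since these are pure quotients. Complete the same map $f$ to a triangle
$$X\xrightarrow{f}M\xrightarrow{p}V\xrightarrow{d}\Sigma X.$$
Let $v\colon X'\to V$ with $X'\in\mathcal X$. We must show that $v=0$.

Form a triangle $X\xrightarrow{u}Y\to X'\xrightarrow{dv}\Sigma X$. Then $Y\in\mathcal X$. Completing $1_X$ and $v$ to a morphism of triangles gives $g\colon Y\to M$ with $gu=f$. By Proposition 4, $u$ is a split monomorphism, so $dv=0$. Therefore $v=ph$ for some $h\colon X'\to M$. Since $h$ factors through $f$ and $pf=0$, we get $v=0$. ∎

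## 5. Definable subcategories

Here $\mathcal T$ is any compactly generated triangulated category. For a set $I$ of morphisms of $\mathcal T^c$, put
$$\operatorname{Ann}(I)=\{X\in\mathcal T:\operatorname{Hom}(g,X)=0\text{ for all }g\in I\}.$$
For a triangle $C'\xrightarrow{g}C\xrightarrow{f}D\to\Sigma C'$ of compact objects, $\operatorname{Hom}(f,X)$ is surjective if and only if $\operatorname{Hom}(g,X)=0$. So the definable subcategories are exactly the classes $\operatorname{Ann}(I)$.

We need one consequence of (A). If $J\in\operatorname{Mod}\mathcal T^c$ is injective, then the functor $\operatorname{Hom}(\mathbf y(-),J)$ is represented by some $E\in\mathcal T$. Evaluating on compact objects shows that the universal map $\mathbf yE\to J$ is an isomorphism. Thus every injective has the form $\mathbf yE$, where
$$\mathbf y\colon\operatorname{Hom}(N,E)\to\operatorname{Hom}(\mathbf yN,\mathbf yE)\quad\text{is bijective for all }N\in\mathcal T.\tag{5.1}$$

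**Proof of (2).** An object $X$ lies in $\operatorname{Ann}(I)$ exactly when the functor $\mathbf yX$ sends every $g\in I$ to zero. This property passes to products, subfunctors and quotient functors. So definable subcategories have the three closure properties.

Conversely, let $\mathcal X$ be closed under products, pure subobjects and pure quotients. It is closed under coproducts, because $\coprod X_i\to\prod X_i$ is a pure monomorphism. It is preenveloping by Section 3.

Let $I$ be the set of morphisms $g$ of $\mathcal T^c$ such that $\operatorname{Hom}(g,X)=0$ for all $X\in\mathcal X$. Then $\mathcal X\subseteq\operatorname{Ann}(I)$. For the reverse inclusion, take $M\in\operatorname{Ann}(I)$. By (5.1), an injective envelope of $\mathbf yM$ is induced by a pure monomorphism $i\colon M\to E$. It suffices to show that $E\in\mathcal X$.

*Step 1: $E\in\operatorname{Ann}(I)$.* Suppose that $eg\ne0$ for some $g\colon C'\to C$ in $I$ and some $e\colon C\to E$. The subfunctor of $\mathbf yE$ generated by $eg$ meets the essential subfunctor $\mathbf yM$ nontrivially. So
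$$egh=im\neq0$$
for some $h\colon C''\to C'$ in $\mathcal T^c$ and some $m\colon C''\to M$.

Form a triangle $W\xrightarrow{w}C''\xrightarrow{gh}C\to\Sigma W$. Then $W$ is compact and $imw=0$, so $mw=0$. Hence $m=m'gh$ for some $m'\colon C\to M$. But $m'g=0$, since $M\in\operatorname{Ann}(I)$. This contradicts $m\neq0$.

*Step 2: every map $e\colon C\to E$ with $C\in\mathcal T^c$ factors through an object of $\mathcal X$.* Let $u\colon C\to X_e$ be an $\mathcal X$-preenvelope. If $g\colon C'\to C$ is a morphism of $\mathcal T^c$ with $ug=0$, then $g\in I$, and so $eg=0$ by Step 1. Thus $\ker\mathbf yu\subseteq\ker\mathbf ye$. As $\mathbf yE$ is injective, $\mathbf ye$ factors through $\mathbf yu$. By (5.1), $e$ factors through $u$.

The maps $X_e\to E$ from Step 2 assemble into a pure epimorphism $\coprod_eX_e\to E$. Hence $E\in\mathcal X$, and $\mathcal X=\operatorname{Ann}(I)$ is definable.

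Finally, we have seen that a definable subcategory is closed under products, coproducts, pure subobjects and pure quotients. So, for algebraic $\mathcal T$, the last sentence of (2) follows from (1). ∎

This completes the proof of the Theorem.

## 6. Complement: definable precovers without an enhancement

**Proposition 5.** *In any compactly generated triangulated category, every definable subcategory $\mathcal X=\operatorname{Ann}(I)$ is precovering.*

*Proof.* For $N\in\mathcal T$, let $\tau N\subseteq\mathbf yN$ be the subfunctor of maps $C\to N$ that factor through an object of $\mathcal X$. It sends every $g\in I$ to zero. Embed $\mathbf yN/\tau N$ in an injective $\mathbf yE$. Use (5.1) to realise $\mathbf yN\to\mathbf yE$ by a map $N\to E$, and form a triangle
$$N'\to N\to E\to\Sigma N'.$$
The image of $\mathbf yN'\to\mathbf yN$ is $\tau N$. Every map $X\to N$ with $X\in\mathcal X$ is killed by $N\to E$, by (5.1), and so lifts to $N'$.

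Given $M$, put $M_0=M$ and $M_{n+1}=M_n'$, and form a triangle
$$L\longrightarrow\prod_nM_n\xrightarrow{\,1-\mathrm{shift}\,}\prod_nM_n\longrightarrow\Sigma L.$$
A map $X\to M$ with $X\in\mathcal X$ lifts successively to all the $M_n$, and hence factors through $L\to M_0=M$. It remains to show that $L\in\mathcal X$.

By the lifting property, the image of $\mathbf yM_m\to\mathbf yM_n$ equals $\tau M_n$ for every $m>n$. So the tower $(\mathbf yM_n)$ satisfies the Mittag-Leffler condition, and $\mathbf y(1-\mathrm{shift})$ is an epimorphism. Consequently
$$\mathbf yL=\varprojlim\mathbf yM_n\subseteq\prod_n\tau M_n.$$
Thus $\mathbf yL$ sends every $g\in I$ to zero, and $L\in\mathcal X$. ∎
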